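# Robust Surplus Extraction in the Mineral Rights Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of a common-value good to bidders whose signals are conditionally independent and identically distributed. The seller knows neither the distribution of the value nor that of the signals. With $N\ge2$ bidders and payments bounded by $B\ge1$, we construct a finite mechanism whose expected revenue is within $O(1/(BN^{3/2}))$ of the full surplus in every equilibrium, and we prove that this rate is optimal. In particular, two bidders suffice to extract almost all of the surplus. If signals are conditionally independent but not identically distributed, and stakes are unrestricted, the full surplus can be approached in this way if and only if there are at least as many bidders as possible values.

## 1 Introduction

This paper concerns the standard model of common-value auctions, the *mineral rights model* (Wilson, 1977; Milgrom and Weber, 1982). Bidders observe independent and identically distributed signals conditional on an unknown state, which determines the value. In the spirit of Crémer and McLean (1988), McAfee, McMillan and Reny (1989) showed that the seller can extract almost all of the surplus in this model, by offering the good to one bidder at a price that depends on another bidder's report. Their price is computed from the signal distribution, so their result is exposed to Wilson's (1987) objection to mechanisms that rely on such details.

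The literature on robust auctions removes this dependence by requiring a revenue guarantee across all information structures and equilibria. The guarantee of the first-price auction stays away from the full surplus (Bergemann, Brooks and Morris, 2017). Du (2018) gives a mechanism whose guarantee converges to the full surplus as $N\to\infty$. Brooks and Du (2021) find the optimal guarantee for each $N$. Its shortfall is positive and vanishes at the rate $1/\sqrt N$, and their worst-case information structure has unconditionally independent signals.

These results leave open whether the seller's ignorance protects bidders' rents in the mineral rights model itself. We show that it does not. To our knowledge, no mechanism independent of the signal distribution was known to approach the full surplus in this model with a fixed number of bidders.[^1]

The mechanism lets bidders set one another's prices. In its simplest form, one bidder decides whether to buy, while the other simultaneously votes $y\in\{-1,1\}$ on the price, which is a large multiple of $y$. The voter receives a small reward that varies with
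$$y\cdot\big(\mathbf 1\{\text{the buyer buys}\}-\text{a target probability}\big).$$
She therefore raises the price when she expects the buyer to be eager. The full mechanism divides each purchase into steps and holds a vote on the price of each step. We call it the *appraisal mechanism*.

We prove that with payments in $[-B,B]$ it loses at most $O(1/(BN^{3/2}))$ relative to the full surplus, uniformly over priors, signal distributions and equilibria. With two bidders a loss of at most $22/B$ can be guaranteed. If no payment may exceed the highest possible value, the loss is $O(N^{-3/2})$, compared with $N^{-1/2}$ for unrestricted information. The rate cannot be improved in either $B$ or $N$, even by a seller who knows the information structure and selects the equilibrium. We also find the exact number of bidders needed when their signals have different distributions.

The proof uses the duality method of Du (2018), in which multipliers on incentive constraints are rates of deviation between messages (see also Myerson, 1997; Brooks and Du, 2024). We add a deviation that is special to this model: a voter can apply the *buyer's* strategy to her own signal. This gives her a conditionally independent copy of the buyer's decision. The resulting constraint contributes a quadratic term to the dual bound, and that term absorbs the buyer's rent.

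[^1]: Brooks (2013) uses bidders' reported beliefs to set reserve prices and guarantees a share of the surplus under private values. McLean and Postlewaite (2018) treat conditionally independent signals of unknown accuracy, with many bidders. Fu, Haghpanah, Hartline and Kleinberg (2021) give the seller samples from the distribution. The use of small side stakes to discipline all equilibria goes back to Abreu and Matsushima (1992).

## 2 Model

#### Information

A seller has one good and there are $N\ge2$ risk-neutral bidders. An *information structure* consists of a finite state space $\Theta$, a common value $v=v(\theta)\in[0,1]$, finite signal sets $S_i$, and a distribution of $(\theta,s_1,\dots,s_N)$. The *prior* is the distribution of $v$. The bidders know the information structure and the seller does not.

A structure is *conditionally independent* if the signals are independent given $\theta$. It is a *mineral rights structure* if they also have the same distribution given $\theta$. We impose no monotonicity, no minimal precision, and no bound on the number of states or signals.

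#### Mechanism

A mechanism has compact metric message spaces $M_i$, continuous allocations $q_i\ge0$ with $\sum_iq_i\le1$, and continuous payments $P_i$. It is *finite* if every $M_i$ is finite. Bidder $i$'s payoff is $U_i=vq_i(m)-P_i(m)$. Each bidder has an opt-out message that gives $q_i=P_i=0$ whatever the others do. The mechanism has *stakes at most $B$* if $|P_i|\le B$ for all bidders and message profiles.

#### Equilibrium

An equilibrium is a Bayes Nash equilibrium, possibly mixed and asymmetric. One always exists (Glicksberg, 1952). Bidders randomize independently, so in a conditionally independent structure their messages are independent given $\theta$.

#### Seller's problem

The *loss* of an equilibrium is the full surplus minus expected revenue:
$$\mathrm{Loss}=\mathbb E[v]-\mathbb E\Big[\sum_iP_i\Big]=\mathbb E\Big[v\Big(1-\sum_iq_i\Big)\Big]+\sum_i\mathbb E[U_i].\tag{1}$$

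**Definition 1.** A mechanism *guarantees loss* $\epsilon$ on a class of structures if $\mathrm{Loss}\le\epsilon$ in every equilibrium of every structure in the class.

The seller wants to make $\epsilon$ as small as possible.

## 3 Main Results

Put $n=N-1$ and $J=\lfloor N/2\rfloor$. Form $J$ pairs of bidders and set aside $1/J$ of the good for each pair. Paired bidders are *buyers*, and $i'$ denotes the partner of $i$. Every bidder votes, including the unpaired one if $N$ is odd.

The mechanism has $L$ steps, with parameters $b_\ell>0$ and $\lambda_\ell\in[0,1]$ for $\ell=1,\dots,L$, and a reward scale $\eta>0$. Let
$$u_\ell=4^{\ell-L-1},\qquad \ell=1,\dots,L+1.$$
A participating buyer $i$ chooses a level $a_i\in\{0,\dots,L\}$. A participating bidder $j$ casts a vote $y^j_{i\ell}\in\{-1,1\}$ for every buyer $i\ne j$ and every step $\ell\le L$. When computing the others' outcomes, we treat a bidder who opts out as choosing level $0$ and voting $1$ throughout.

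Within a pair, the higher level wins. That is, $q_i=x(a_i,a_{i'})/J$, where $x(a,a')$ equals $1$ if $a>a'$, equals $1/2$ if $a=a'\ge1$, and equals $0$ otherwise. Let $Y^{-j}_{i\ell}$ be the sum of the votes on $(i,\ell)$ cast by bidders other than $i$ and $j$. Define
$$p_{i\ell}=\sum_{j\ne i}\frac{y^j_{i\ell}}{\sqrt n+|Y^{-j}_{i\ell}|},\qquad h_{i\ell}=u_\ell-\mathbf 1\{a_i<\ell\}.\tag{2}$$
Bidder $j$ receives the reward
$$R_j=\eta\sum_{\text{buyers }i\neq j}\ \sum_{\ell=1}^L\left[3+y^j_{i\ell}\left(\frac{h_{i\ell}}{\sqrt n+|Y^{-j}_{i\ell}|}-\frac{\lambda_\ell Y^{-j}_{i\ell}}{n}\right)\right].\tag{3}$$
A buyer pays for every step up to his level:
$$P_i=\frac1J\sum_{\ell\le a_i}b_\ell\,p_{i\ell}-R_i .$$
An unpaired bidder pays $-R_i$.

The number $u_\ell$ is a target for the probability that a buyer stops short of step $\ell$. The first term inside the parentheses in (3) rewards a voter for pushing the buyer toward this target. The second discourages the voters from all voting the same way.

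**Theorem 1.** *There is an absolute constant $C$ such that, for all $N\ge2$ and $B\ge1$, a finite mechanism with stakes at most $B$ guarantees loss*
$$\frac{C}{BN^{3/2}}$$
*on the class of all mineral rights structures. For $N=2$ the loss $22/B$ can be guaranteed.*

The mechanism depends only on $N$ and $B$. It is the appraisal mechanism, except when $NB$ is below an absolute constant and the bound is trivial. We have not optimized the constants.

Our second result shows that the rate is optimal for every nondegenerate prior.

**Theorem 2.** *Let $N\ge2$ and $B\ge1$. For every finitely supported prior with variance $\sigma^2$, there is a mineral rights structure with this prior in which every equilibrium of every mechanism with stakes at most $B$ satisfies*
$$\mathrm{Loss}\ge\frac{\sigma^2}{64\,BN^{3/2}}.$$

Together, the theorems show that the smallest loss that can be guaranteed is $\Theta(1/(BN^{3/2}))$.

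## 4 Duality Approach

Fix a mineral rights structure and an equilibrium of the appraisal mechanism. Three properties of the mechanism will be used.

First, each bracket in (3) lies in $[1,5]$. Choosing level $0$ and voting therefore gives a positive payoff, so nobody opts out. Total rewards are at most $5N^2L\eta$.

Second, a bidder's level does not affect his reward, and his votes affect only his reward. Hence his level and each of his votes are separately optimal.

Third, $|p_{i\ell}|\le2$. To see this, let $Y$ be the sum of all $n$ votes $y^j$ on $(i,\ell)$, and let $d(t)=1/(\sqrt n+|t|)$. Then
$$p_{i\ell}=Yd(Y)+\sum_jy^j\big(d(Y-y^j)-d(Y)\big),$$
and $d$ is Lipschitz with constant $1/n$.

### 4.1 A Bound on the Loss

Let $H_{i\ell}=\mathbb E[h_{i\ell}\mid\theta]$. It measures how far buyer $i$'s behavior is from its target in state $\theta$. Extending (2) to $\ell=L+1$ gives $h_{i,L+1}=H_{i,L+1}=0$.

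**Proposition 1.** *In every equilibrium,*
$$\mathrm{Loss}\le2u_1^2+5N^2L\eta+\frac1J\sum_{\text{buyers }i}\sum_{\ell=1}^L\left(4\,\mathbb E|H_{i\ell}|+\frac{3\,\mathbb E[H_{i\ell}^2]-b_\ell\,\mathbb E[h_{i\ell}p_{i\ell}]}{u_\ell}\right).\tag{4}$$

*Proof.* Let $V_i(a)=v\,x(a,a_{i'})-\sum_{\ell\le a}b_\ell p_{i\ell}$, so that $U_i=V_i(a_i)/J+R_i$. Then $V_i(0)=0$, and the increments of $V_i$ are
$$r_{i\ell}=v\Delta_{i\ell}-b_\ell p_{i\ell},\qquad\Delta_{i\ell}=x(\ell,a_{i'})-x(\ell-1,a_{i'}).$$
Attach the multiplier $\alpha(a)=1/u_a-1/u_{a+1}>0$ to each upward deviation to level $a$. Since $\sum_{a=\ell}^L\alpha(a)=1/u_\ell-1$, we have the pointwise identity
$$V_i(a_i)-\sum_{a>a_i}\alpha(a)\big(V_i(a)-V_i(a_i)\big)=\sum_{\ell\le a_i}r_{i\ell}-\sum_{\ell>a_i}\Big(\frac1{u_\ell}-1\Big)r_{i\ell}=\sum_{\ell=1}^L\frac{h_{i\ell}r_{i\ell}}{u_\ell}.$$
No deviation is profitable, so
$$\mathbb E[V_i(a_i)]\le\sum_{\ell=1}^L\frac{\mathbb E[h_{i\ell}v\Delta_{i\ell}]-b_\ell\,\mathbb E[h_{i\ell}p_{i\ell}]}{u_\ell}.\tag{5}$$

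Next, $0\le\Delta_{i\ell}\le\mathbf 1\{a_{i'}\le\ell\}=u_{\ell+1}-h_{i',\ell+1}$. Conditional independence and $u_{\ell+1}=4u_\ell$ give
$$\frac{\mathbb E[h_{i\ell}v\Delta_{i\ell}]}{u_\ell}\le\frac{\mathbb E\big[|H_{i\ell}|(u_{\ell+1}+|H_{i',\ell+1}|)\big]}{u_\ell}\le4\,\mathbb E|H_{i\ell}|+\frac{\mathbb E[H_{i\ell}^2]}{u_\ell}+\frac{\mathbb E[H_{i',\ell+1}^2]}{u_{\ell+1}}.\tag{6}$$
Finally, the pair's share goes unsold with probability
$$\mathbb E[(u_1-H_{i1})(u_1-H_{i'1})]\le2u_1^2+\mathbb E[H_{i1}^2]+\mathbb E[H_{i'1}^2].\tag{7}$$
Substitute (5)–(7) and the bound on rewards into (1). Each term $\mathbb E[H_{i\ell}^2]$ receives a total coefficient of at most $3/(Ju_\ell)$. ∎

### 4.2 Proof of Theorem 1

It remains to show that prices respond to the buyer's behavior, in the sense that $\mathbb E[h_{i\ell}p_{i\ell}]$ is large. Fix $(i,\ell)$ and drop these subscripts.

**Lemma 1.** *If $N=2$, then $\mathbb E[hp]\ge\mathbb E[H^2]$. For any $N\ge2$, if $\lambda\le1/(3n)$, then*
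$$\mathbb E[hp]\ge\tfrac1{12}\mathbb E[H^2]+\tfrac12(\lambda\sqrt n)^{1/2}\,\mathbb E|H|-2\lambda.$$

*Proof.* Let $g(s)=\mathbb E[h\mid s_i=s]\in[-1,1]$. Voter $j$ can deviate to a random vote $\tilde y$ with mean $g(s_j)$. Because $s_j$ and $s_i$ have the same conditional distribution, $\mathbb E[\tilde y\mid\theta]=H$. Moreover, $\tilde y$, $h$ and $Y^{-j}$ are independent given $\theta$. The deviation is unprofitable, so
$$\mathbb E\Big[y^j\Big(h\,d(Y^{-j})-\frac{\lambda Y^{-j}}n\Big)\Big]\ge\mathbb E\Big[H^2d(Y^{-j})-\frac{\lambda HY^{-j}}n\Big].\tag{8}$$
If $N=2$, then $Y^{-j}=0$ and $p=y^j$, and (8) is the first claim.

In general, put $t=|Y|/\sqrt n\le\sqrt n$ and $A=\sqrt nH^2/(2+t)$. We have
$$\sum_jy^jY^{-j}=Y^2-n,\qquad\sum_jY^{-j}=(n-1)Y,\qquad d(Y^{-j})\ge\frac1{\sqrt n\,(2+t)}.$$
Summing (8) over the $n$ voters gives
$$\mathbb E[hp]\ge\mathbb E\big[A+\lambda t^2-\lambda\sqrt n\,|H|\,t\big]-\lambda.$$
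Since $2+t\le3\sqrt n$, we have $A\ge H^2/3\ge\lambda nH^2$. Hence
$$\lambda\sqrt n|H|t\le\tfrac12(\lambda nH^2+\lambda t^2)\le\tfrac12(A+\lambda t^2),$$
and therefore
$$\mathbb E[hp]\ge\tfrac14\mathbb E[A]+\tfrac14\mathbb E[A+\lambda t^2]-\lambda.$$
Since $2+t\le t^2+3$, the inequality of arithmetic and geometric means gives
$$A+\lambda t^2\ge A+\lambda(2+t)-3\lambda\ge2(\lambda\sqrt n)^{1/2}|H|-3\lambda.$$
Together with $A\ge H^2/3$, this proves the second claim. ∎

We now choose the parameters. Let $\beta=JB/4$. If $\beta<2000$, then $NB<24000$ and $BN^{3/2}\le(NB)^{3/2}$ is bounded. In that case the mechanism that never trades satisfies the theorem for a suitable $C$.

Assume $\beta\ge2000$. Let $L$ be the smallest positive integer with $16^L\ge\beta\sqrt n$, and set
$$b_\ell=\beta\sqrt{u_\ell},\qquad\lambda_\ell=\frac{64\,u_\ell}{\beta^2\sqrt n},\qquad\eta=\frac1{5N^2L\beta\sqrt n}.$$
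Because $\sum_{\ell\le L}\sqrt{u_\ell}<1$, every payment satisfies $|P_i|\le2\beta/J+1/\beta\le B$.

From $n\le2J\le8\beta$ we get $2^L\le2(\beta\sqrt n)^{1/4}\le3\beta^{3/8}$. It follows that
$$b_\ell\ge\beta2^{-L}\ge\tfrac13\beta^{5/8}\ge36,\qquad\lambda_\ell\le\frac{16}{\beta^2\sqrt n}\le\frac1{3n}.$$
Apply Lemma 1 to a summand of (4). The terms in $\mathbb E[H^2]$ have a nonpositive sum because $b_\ell\ge36$. The terms in $\mathbb E|H|$ cancel by the choice of $\lambda_\ell$. What remains is at most
$$\frac{2b_\ell\lambda_\ell}{u_\ell}=\frac{128\sqrt{u_\ell}}{\beta\sqrt n}.$$
There are $2J$ buyers, and $u_1^2=16^{-L}$. Thus
$$\mathrm{Loss}\le\frac{2+1+256}{\beta\sqrt n}.$$
Since $J\ge N/3$ and $n\ge N/2$, this is $O(1/(BN^{3/2}))$.

For the two-bidder bound we may assume $B\ge22$. Take $\beta=B/2$, let $L$ be the smallest positive integer with $16^L\ge\beta$, and set $b_\ell=3+\beta\sqrt{u_\ell}$, $\lambda_\ell=0$ and $\eta=1/(20L\beta)$. Now $|p_{i\ell}|=1$, so the stakes are at most $3L+\beta+1\le B$. By Lemma 1, a summand of (4) is at most
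$$\mathbb E\big[4|H|-\beta H^2/\sqrt{u_\ell}\big]\le4\sqrt{u_\ell}/\beta.$$
Hence $\mathrm{Loss}\le(2+1+8)/\beta=22/B$. ∎

#### 4.2.1 Intuition on Theorem 1

A buyer earns a rent only to the extent that his decisions track the state. This benefit is linear in $H$. But if his decisions track the state, a voter can predict them by imitating him, and he faces an adverse price. This cost is quadratic in $H$, with a coefficient proportional to the stakes. The underlying fact is that two conditionally i.i.d. signals have a positive semidefinite joint distribution, which is closely related to the argument of McAfee, McMillan and Reny (1989).

The hardest case is that of weak signals. Suppose that a signal moves the expected value by $\delta$. It then moves the value of a $1/N$ share by $\delta/N$. The other bidders jointly detect the state with strength $\delta\sqrt N$, so a price bounded by $B$ can respond to the buyer's signal by about $B\delta^2\sqrt N$. The two effects balance at $\delta\approx1/(BN^{3/2})$. The next proof makes this precise.

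### 4.3 Proof of Theorem 2

We use the downward incentive constraints of Myerson (1981). That bounded payments restore rents near independence was observed by Robert (1991).

For an equilibrium of any mechanism, let $Q_i(s)$ and $T_i(s)$ be bidder $i$'s expected allocation and payment at the signal profile $s$. Write
$$W_i(t)=vQ_i(t,s_{-i})-T_i(t,s_{-i}).$$

**Lemma 2.** *Let $\pi$ have full support on $\{0,\dots,L\}$, and let $\phi(t)=t-\sum_{t'}t'\pi(t')$. Suppose that $\theta=v$ and that signals are conditionally independent, with $\Pr(s_i=t\mid v)=\pi(t)(1+\phi(t)g_i(v))$. Then*
$$\mathbb E[U_i]\ge\sum_{t<L}\pi(\{t+1,\dots,L\})\,\mathbb E[g_i(v)W_i(t)].$$

*Proof.* Put $w(t)=\mathbb E[(1+\phi(t)g_i(v))W_i(t)]$, so that $\mathbb E[U_i]=\sum_t\pi(t)w(t)$. Type $0$ can opt out, so $w(0)\ge0$. Type $t+1$ can imitate type $t$, so $w(t+1)\ge w(t)+\mathbb E[g_i(v)W_i(t)]$. Summing these inequalities proves the lemma. ∎

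Let $\bar v$ be the prior mean, $\delta=1/(16BN^{3/2})$ and $L=\lceil\log_2(4N)\rceil$. Take $\pi(t)=2^{-t-1}$ for $t<L$, $\pi(L)=2^{-L}$, and $g_i(v)=\delta(v-\bar v)$. Since $\delta L<1$, this defines a mineral rights structure. The distribution $\pi$ is a truncated geometric distribution. Its variance is at most $2$, and $\pi(\{t+1,\dots,L\})=\pi(t)$ for $t<L$.

Let $\mathbb E_\pi$ denote expectation when the signals are drawn independently from $\pi$. Given $v$, the likelihood ratio of the signal profile relative to this product distribution has mean $1$ and variance at most
$$(1+2\delta^2(v-\bar v)^2)^N-1\le4N\delta^2(v-\bar v)^2.$$
Thus, for any function $F$ of the signals,
$$\big|\mathbb E[F\mid v]-\mathbb E_\pi[F]\big|\le2\sqrt N\,\delta\,|v-\bar v|\,\max|F|.\tag{9}$$
Since $|W_i(t)|\le2B$, applying (9) for each $v$ gives
$$\mathbb E[(v-\bar v)W_i(t)]\ge\sigma^2\big(\mathbb E_\pi[Q_i(t,s_{-i})]-4B\sqrt N\delta\big).$$

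Put $Z=\sum_iQ_i$. Under $\mathbb E_\pi$, some bidder has signal $L$ with probability at most $N2^{-L}\le1/4$. Lemma 2 yields
$$\sum_i\mathbb E[U_i]\ge\delta\sigma^2\Big(\mathbb E_\pi\Big[\sum_iQ_i\mathbf 1\{s_i<L\}\Big]-4BN^{3/2}\delta\Big)\ge\delta\sigma^2\Big(\mathbb E_\pi[Z]-\frac12\Big).$$
By (9), $2\sqrt N\delta\le1/4$ and $\bar v\ge\sigma^2$, we also have
$$\mathbb E[v(1-Z)]\ge\bar v\Big(\frac34-\mathbb E_\pi[Z]\Big)^+\ge\delta\sigma^2\Big(\frac34-\mathbb E_\pi[Z]\Big).$$
By (1), the loss is at least $\delta\sigma^2/4$. ∎

## 5 Generalization

We now allow the bidders' signals to have different distributions, and we place no bound on the stakes. Say that $s_i$ is a *garbling* of $s_j$ if some random transformation of $s_j$, not depending on the state, has the same distribution as $s_i$ in every state.

**Theorem 3.** *Fix $N\ge2$.*

*(a) For every $\epsilon>0$, one mechanism guarantees loss $\epsilon$ on all conditionally independent structures in which either $|\Theta|\le N$ or some bidder's signal is a garbling of another's.*

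*(b) For every finitely supported prior with more than $N$ values, there are a conditionally independent structure with this prior and $\theta=v$, and a constant $c>0$, such that every equilibrium of every mechanism has loss at least $c$.*

Suppose, then, that the value takes $k$ possible values and that signals are independent given the value. The seller can guarantee an arbitrarily small loss exactly when $N\ge k$. Part (a) also covers the proprietary information model of Engelbrecht-Wiggans, Milgrom and Weber (1983), and the seller need not know who is informed.

### 5.1 Exclusive Information

For any information structure and any $K>0$, define
$$X_K=\min_i\ \min_{f_j:S_j\to[-K,K],\ j\ne i}\ \mathbb E\left|\,\mathbb E\Big[v-\sum_{j\ne i}f_j(s_j)\ \Big|\ s_i\Big]\right|.$$
This is small when some bidder has almost no exclusive information, in the sense that a price built from the others' signals tracks his estimate of the value.

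**Lemma 3.** *Every structure in Theorem 3(a) has $X_K\le3/(4K)$.*

The seller knows neither this bidder nor this price. The next result shows that the bidders can be induced to find both. It needs no independence assumption.

**Proposition 2.** *For every $N\ge2$ and $\epsilon>0$ there is $\delta>0$ with the following property. For every $K>0$, some mechanism guarantees loss $\epsilon$ on all information structures with $X_K\le\delta$.*

Both results are proved in the Appendix. Taking $K=3/(4\delta)$ proves Theorem 3(a).

### 5.2 Proof of Theorem 3(b)

Let the prior $\mu$ have support $v_1<\dots<v_k$, with $k>N$. For $i\le N$ define
$$g_i(v)=\begin{cases}0&v<v_i,\\-\mu(\{v'>v_i\})&v=v_i,\\ \mu(v_i)&v>v_i.\end{cases}$$
Each $g_i$ has mean zero under $\mu$. Use the structure of Lemma 2 with $L=1$ and $\pi$ uniform, so that $\phi=\pm1/2$.

Fix $i$ and $s_{-i}$, and let
$$\nu(v)=\mu(v)\prod_{j\ne i}\big(1+\phi(s_j)g_j(v)\big)>0.$$
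On $\{v\ge v_i\}$, the factors with $j<i$ multiply to a positive constant $c_0$. The factors with $j>i$ equal $1$ at $v_i$. Applied in increasing order of $j$, they preserve the total mass of $\{v>v_i\}$, because the earlier factors are constant on the support of $g_j$. Hence $\nu(v_i)=c_0\mu(v_i)$ and $\nu(\{v>v_i\})=c_0\mu(\{v>v_i\})$. It follows that
$$\sum_v\nu(v)g_i(v)=0,\qquad\sum_v\nu(v)g_i(v)\,v=\mu(v_i)\sum_{v>v_i}\nu(v)(v-v_i)>0.$$

Payments therefore drop out of $\mathbb E[g_i(v)W_i(0)]$, and every $Q_i(0,s_{-i})$ enters with a positive coefficient. Lemma 2 gives $\mathbb E[U_i]\ge c_iQ_i(0,\dots,0)$, where $c_i>0$ does not depend on the mechanism. The value of the unsold good is at least $c'(1-\sum_iQ_i(0,\dots,0))$, where $c'=\mathbb E[v\mathbf 1\{s=(0,\dots,0)\}]>0$. By (1), the loss is at least $\min\{c',c_1,\dots,c_N\}$. ∎

## 6 Conclusion

In the mineral rights model, a seller who knows nothing about the distributions can extract almost all of the surplus from two bidders in every equilibrium. With $N$ bidders and stakes $B$, the optimal worst-case loss is of order $1/(BN^{3/2})$. With asymmetric signals, near-full extraction can be guaranteed exactly when the number of bidders reaches the number of possible values. Our mechanisms rely on risk neutrality and on payments in both directions. Finding the optimal guarantee when the seller may never pay a bidder is a natural next problem.

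## Appendix: Proofs for Section 5

**Proof of Lemma 3.** By the minimax theorem, the inner minimum for bidder $i$ in the definition of $X_K$ equals
$$\max_{g:S_i\to[-1,1]}\Big\{\mathbb E[g(s_i)v]-K\sum_{j\ne i}\mathbb E\big|\mathbb E[g(s_i)\mid s_j]\big|\Big\}.$$
Let $g_i=g_i(s_i)$ attain this maximum. Put $G_i=\mathbb E[g_i\mid\theta]$ and $e_i=\sum_{j\ne i}\mathbb E|\mathbb E[g_i\mid s_j]|$. For every $i$,
$$X_K\le\mathbb E[G_i^2]^{1/2}-Ke_i.$$
Since $\sqrt{3e}-Ke\le3/(4K)$ for all $e\ge0$, it suffices to find $i$ with $\mathbb E[G_i^2]\le3e_i$.

Suppose that $s_i$ is a garbling of $s_j$. Then some $g':S_j\to[-1,1]$ has $\mathbb E[g'\mid\theta]=G_i$, so $\mathbb E[G_i^2]=\mathbb E[g_ig']\le e_i$.

Suppose instead that $|\Theta|\le N$. The $N$ variables $G_i-\mathbb E[G_i]$ lie in a space of dimension at most $N-1$, so their covariance matrix has a nonzero null vector. Let $i$ index a coordinate of this vector with the largest absolute value. Using conditional independence,
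$$\operatorname{Var}(G_i)\le\sum_{j\ne i}|\operatorname{Cov}(G_i,G_j)|=\sum_{j\ne i}|\operatorname{Cov}(g_i,g_j)|\le2e_i.$$
Also $\mathbb E[G_i]^2\le|\mathbb E[g_i]|\le e_i$. Adding the two bounds completes the proof. ∎

**Proof of Proposition 2.** Indices are taken modulo $N$. Fix $\eta\in(0,1)$, and let $C_0=N^2(K+1)$ and $\kappa=\eta/(2N+2C_0)$. A participating bidder $j$ submits:

- a probability vector $w_j=(w_j^1,\dots,w_j^N)$, recommending who should buy;
- a quote $f_j^i\in[-K,K]$ for each $i\ne j$;
- a number $r_j\in[-1,1]$;
- a share $z_{j-1}\in[0,1]$ for the preceding bidder;
- a purchase decision $a_j\in\{0,1\}$.

For the others' outcomes, opting out is treated as a fixed message with $a_j=0$. Define
$$F_i=\sum_{j\ne i}f_j^i,\qquad\rho_i=w_{i+1}^iv-F_i,\qquad D=\sum_{j<l}\|w_j-w_l\|_2^2,$$
$$e=\Big(\sum_lz_l-1\Big)^+,\qquad\bar z_i=(z_i-e)^+.$$
Note that $\rho_i$ does not involve bidder $i$'s message, and that $\sum_i\bar z_i\le1$. Choose allocations and payments so that
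$$\begin{aligned}U_j={}&(1-\eta)\,a_j(\bar z_jv-F_j+\eta)+\eta\big[1-(z_{j-1}-w_{j-1}^{j-1})^2\big]\\&+\kappa\Big[Nv+C_0+r_j\rho_j-\sum_{i\ne j}r_i\rho_i-D\Big].\end{aligned}$$
This expression is affine in $v$. The coefficient of $v$ in the last bracket lies in $[0,2N]$, and $2N^2\kappa\le\eta$, so the allocation is feasible. The last term lies in $(0,\eta]$, so nobody opts out. The payoff is additively separable in bidder $j$'s three choices $r_j$, $\xi_j=(w_j,(f_j^i)_{i\ne j})$ and $(z_{j-1},a_j)$. Each is therefore separately optimal.

Fix a structure with $X_K\le\delta$ and an equilibrium.

*Step 1: the recommendations nearly agree and the quotes are accurate.* Optimality of $r_i$ gives $\mathbb E[r_i\rho_i]=\mathbb E|\mathbb E[\rho_i\mid s_i]|$. Each $\xi_j$ minimizes the conditional expectation of
$$\Lambda(\xi)=\sum_ir_i\rho_i+D,$$
which is convex and differentiable in $\xi$. By strict convexity in $w_j$, the choice $w_j$ is a function of $s_j$.

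Let $i^*$ and $(f_j^*)$ attain $X_K$. Let $\xi_j^*$ put all weight on $i^*$ and quote $f^*_j(s_j)$ for $i^*$ if $j\ne i^*$, with all other quotes zero. Bidder $j$'s first-order condition in the direction of $\xi_j^*$ gives $\mathbb E[\nabla_{\xi_j}\Lambda\cdot(\xi^*_j-\xi_j)]\ge0$. Summing over $j$ and using convexity,
$$\sum_i\mathbb E\big|\mathbb E[\rho_i\mid s_i]\big|+\mathbb E[D]=\mathbb E[\Lambda(\xi)]\le\mathbb E[\Lambda(\xi^*)]=\mathbb E\Big[r_{i^*}\Big(v-\sum_{j\ne i^*}f_j^*\Big)\Big]\le\delta.\tag{10}$$

*Step 2: the delivered shares follow the recommendations.* Let $\hat z_i=\mathbb E[w_i^i\mid s_{i+1}]$. Since $w_{i+1}$ is a function of $s_{i+1}$, (10) gives
$$\mathbb E|\hat z_i-w_{i+1}^i|\le\sqrt\delta,\qquad\mathbb E|w_{i+1}^i-w_1^i|\le\sqrt\delta.$$
As $\sum_iw_1^i=1$, it follows that $\mathbb E|\sum_i\hat z_i-1|\le2N\sqrt\delta$.

The share $z_i$ is chosen by bidder $j=i+1$. Up to a constant, the second term of his expected payoff is $-\eta(z_i-\hat z_i)^2$. The first term is nonincreasing in $z_i$, because $v\ge0$. Hence $z_i\le\hat z_i$ almost surely, for every $i$.

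Raising $z_i$ to $\hat z_i$ lowers $\bar z_j$ by at most the resulting value of $e$, which is at most $(\sum_l\hat z_l-1)^+$. This deviation is unprofitable, so $\eta\,\mathbb E[(z_i-\hat z_i)^2]\le2N\sqrt\delta$. We also have $|\bar z_i-z_i|\le e$ and $\mathbb E[e]\le2N\sqrt\delta$. Therefore
$$\mathbb E|\bar z_i-w_{i+1}^i|\le\gamma:=(2N+1)\sqrt\delta+\big(2N\sqrt\delta/\eta\big)^{1/2},\qquad\mathbb E\Big|\sum_i\bar z_i-1\Big|\le2N\gamma.\tag{11}$$

*Step 3: the good is sold and rents are small.* Let $\omega_i=\mathbb E[\bar z_iv-F_i\mid s_i,m_i]$. By (10) and (11), $\mathbb E|\omega_i|\le\delta+\gamma$. Hence $\mathbb E[U_i]\le\delta+\gamma+3\eta$. Bidder $i$ declines to buy only if $\omega_i\le-\eta$, which has probability at most $(\delta+\gamma)/\eta$. The unsold quantity is at most
$$\eta+\Big|1-\sum_i\bar z_i\Big|+\sum_i\mathbf 1\{a_i=0\}.$$
By (1),
$$\mathrm{Loss}\le(3N+1)\eta+2N\gamma+N(\delta+\gamma)(1+1/\eta).$$
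This bound does not involve $K$. Choose $\eta<\epsilon/(6N+2)$, and then choose $\delta$ small enough that the remaining terms sum to at most $\epsilon/2$. ∎
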